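\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Wave estimates under differential constraints]{Endpoint $L^1$ estimates for the wave equation under differential constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which constant rank differential constraints $\A\mu=0$ can replace the Hardy space in the Miyachi--Peral estimate at $p=1$. The wave multiplier of order $-(n-1)/2$ maps $\A$-free measures into $L^1(\R^n)$ if and only if there are only finitely many directions in which a line carries a nonzero constant $\A$-free measure. Thus the estimate holds for gradients of $BV$ functions exactly when $n\geq3$, and it fails for divergence-free fields in every dimension $n\geq2$. For every cocanceling constraint the loss is at most doubly logarithmic in the frequency.
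\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}
Let $n\geq2$. For $b\in\R$ and $t>0$ consider the wave multipliers
\[
T^t_b=(I-t^2\Delta)^{-b/2}e^{it\sqrt{-\Delta}},\qquad T_b=T_b^1,
\]
and the critical orders $b_p=\frac{n+1}{2}-\frac1p$. The following estimate is classical \cite{Mi1,Mi2,Pe}.

\begin{theorem}\label{classical}
For $1\leq p<\infty$ one has $\|T_{b_p}f\|_{L^p(\R^n)}\leq C\|f\|_{\mathcal H^1(\R^n)}$.
\end{theorem}

The Hardy space cannot be replaced by $L^1$, because the kernel has a singularity of size $||x|-1|^{-1/p}$. For Riesz potentials, Bourgain and Brezis \cite{BB} found that such an obstruction can be removed by a differential constraint. Let
\[
\A=A(\nabla),\qquad A(\xi)=\sum_{|\beta|=k}A_\beta\xi^\beta,\qquad k\geq1,
\]
where the $A_\beta$ are real matrices acting on $\R^d$. A measure $\mu\in M_b(\R^n;\R^d)$, of total variation $\|\mu\|$, is \emph{$\A$-free} if $\A\mu=0$. Van Schaftingen \cite{VS} proved that the Sobolev inequality $\|I_\alpha\mu\|_{L^{n/(n-\alpha)}}\leq C\|\mu\|$ holds for $\A$-free measures exactly when $\A$ is \emph{cocanceling}, that is, $\bigcap_\xi\ker A(\xi)=\{0\}$.

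Basak and Spector \cite{BS} began the study of this phenomenon for the wave equation. They work with the spaces $DS_\beta$ of Spector and Stolyarov \cite{SS}, which are scalar models of constrained measures of dimension $\beta$. For the constraints themselves, the range $1<p<\infty$ reduces to the elliptic theory. Indeed, with $q=\min(p,p')$, one composes Van Schaftingen's inequality for $\alpha=n/q'$ with the classical bound $T_{b_p-n/q'}:L^q\to L^p$ of \cite{Mi2}.

No such reduction exists at $p=1$. The result stated there in \cite{BS} requires $n\geq3$ and $\beta>n-1$.\footnote{At $p=1$ the geometric series in the proof of \cite[Lemma 4.1]{BS} has ratio one. We make no use of that result.} It therefore does not reach gradients, which have dimension $n-1$ \cite{SStS}, or divergence-free fields, which have dimension one \cite{HS,SS}.

It turns out that cocancellation is not the right condition at $p=1$, and that the dimension does not decide the question either. Define
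\[
E_\A=\Big\{e\in\Sph:\ \bigcap_{\xi\perp e}\ker A(\xi)\neq\{0\}\Big\}.
\]
Thus $e\in E_\A$ if and only if $\A(\lambda\mathcal H^1|_{\R e})=0$ for some vector $\lambda\neq0$. These vectors $\lambda$ appear in \cite{ADHR}. Recall that $\A$ has \emph{constant rank} if the rank of $A(\xi)$ is the same for all $\xi\ne0$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq2$ and $b_1=\frac{n-1}{2}$.
\begin{enumerate}
\item If $E_\A$ is finite, there is a constant $C=C(\A)$ such that
\begin{equation}\label{endpoint}
\|T_{b_1}\mu\|_{L^1(\R^n)}\leq C\|\mu\|
\end{equation}
for all $\A$-free $\mu\in M_b(\R^n;\R^d)$.
\item If $E_\A$ is infinite and $\A$ has constant rank, there is an $\A$-free $f\in L^1(\R^n;\R^d)$ with $T_{b_1}f\notin L^1$.
\end{enumerate}
In particular, for operators of constant rank, \eqref{endpoint} holds if and only if $E_\A$ is finite.
\end{theorem}

\begin{corollary}\label{examples}
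The estimate \eqref{endpoint}
\begin{enumerate}
\item holds for the gradients $\mu=\nabla^r u$ of any fixed order $r\geq1$, and for symmetric gradients, if and only if $n\geq3$;
\item holds for closed $r$-forms, $1\le r\le n$, if and only if $r\leq n-2$, and so fails for divergence-free fields;
\item fails in the plane for every constant rank operator with nontrivial kernels $\ker A(\xi)$;
\item holds for $\mu=(\Delta u,\partial_1^2u)$ when $n\geq3$, although these measures can charge line segments.
\end{enumerate}
\end{corollary}

To see this one computes $E_\A$. In (1) the kernels are $\R\xi^{\otimes r}$ and $\{a\otimes\xi+\xi\otimes a\}$, and in (2) they are $\{\lambda:\xi\wedge\lambda=0\}$. The set $E_\A$ is empty in the stated ranges and is the whole sphere otherwise. In (3) it is the whole circle. In (4) one takes $\A\mu=\partial_1^2\mu_1-\Delta\mu_2$ and finds $E_\A=\{\pm e_1\}$.

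For cocanceling operators any failure of \eqref{endpoint} is very slow. Fix a nonnegative $\varphi\in C_c^\infty(B(0,1))$ of integral one which is positive on $\overline B(0,1/2)$, and write $\varphi_t=t^{-n}\varphi(\cdot/t)$.

\begin{theorem}\label{loglog}
Let $\A$ be cocanceling. There is a constant $C=C(\A)$ such that
\[
\|T_{b_1}(\varphi_{1/\Lambda}*\mu)\|_{L^1(\R^n)}\leq C\log\log\Lambda\;\|\mu\|
\]
for all $\Lambda\geq10$ and all $\A$-free $\mu\in M_b(\R^n;\R^d)$.
\end{theorem}

For a Dirac mass the left side is of order $\log\Lambda$.

The positive results rest on an almost monotonicity formula for the one-dimensional density of an $\A$-free measure. It shows that, seen from a typical point, most of the nearby mass lies in directions close to $E_\A$. The counterexample uses a random Venetian blind. It bends a segment so that the norm of the radiated wave increases by about $\gamma$, while the cost in mass is only $\gamma^{3/2}$. The outcome is again made of segments, so the procedure can be repeated.

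Several ideas come from earlier work. Writing the multiplier through averages and Riesz transforms follows Tao \cite{Tao}. Charging the oscillation of the direction of $\mu$ to the growth of its mass, and passing to cubes that dominate their neighbors, follow \cite{ASW,Sto}. The relation between projections and conical energies appears in \cite{CT}. For Venetian blinds see \cite{Fa,CMT}, and for the projection onto $\A$-free fields see \cite{FM}.

\subsection{An Application to the Wave Equation with Constrained Data}
Consider the solution
\[
u(\cdot,t)=\cos(t\sqrt{-\Delta})f+\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}\,g
\]
of $u_{tt}=\Delta u$ with $\R^d$-valued Cauchy data $(f,g)$.

\begin{corollary}\label{cauchy}
Let $\A$ have constant rank and let $t>0$. The inequality
\[
\|u(\cdot,t)\|_{L^1}\leq C\big(\|(I-t^2\Delta)^{b_1/2}f\|+t\|(I-t^2\Delta)^{(b_1-1)/2}g\|\big)
\]
holds for all $\A$-free data for which the right side is finite if and only if $E_\A$ is finite. In that case $C$ is independent of $t$.
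\end{corollary}

Indeed, by dilation we may take $t=1$. If $F$ and $G$ are the two measures on the right, then $u(\cdot,1)=\operatorname{Re}T_{b_1}F+\kappa(D)\operatorname{Im}T_{b_1}G$, where $\kappa(\xi)=(1+|\xi|^2)^{1/2}/|\xi|$. The low frequency part of the second term is the convolution of $G$ with a Schwartz function. Both $1/\kappa$ and the high frequency part of $\kappa$ are Fourier transforms of finite measures \cite[Chapter V]{St1}. Hence the inequality is equivalent to \eqref{endpoint}.

Section \ref{prelim} reduces \eqref{endpoint} to a maximal estimate and introduces the dyadic tools. Section \ref{positive} proves Theorem \ref{main}(1) and Theorem \ref{loglog}. Section \ref{negative} proves Theorem \ref{main}(2).

\section{Preliminaries}\label{prelim}
The constants $c,C>0$, and those implicit in $\lesssim$, depend only on $\A$ and on fixed auxiliary functions. We normalize $\A$ so that $\|A(\theta)\|\leq1$ on $\Sph$. We set $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and $\sigma$ is the uniform probability measure on $\Sph$. Let $\chi$ be smooth, radial and nonincreasing, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Put $\chi_j=\chi(2^j\cdot)$, and define $\zeta$ by $\widehat\zeta=\chi$.

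For unit vectors $e\in\R^n$ and $\lambda\in\R^d$ let
\[
\Omega(e,\lambda)=\fint_{\Sph\cap e^\perp}|A(\theta)\lambda|^2\,d\theta
=c\int_{\R^n}|A(x-(x\cdot e)e)\lambda|^2e^{-|x|^2}dx .
\]
This is a polynomial. Its zero set $Z\subset\Sph\times\mathbb S^{d-1}$ projects onto $E_\A$.

We recall from \cite[Chapter VIII]{St2} that, for $r=|\xi|\geq1$,
\begin{equation}\label{bessel}
\widehat\sigma(\xi)=e^{ir}a(r)+e^{-ir}\overline{a(r)},
\end{equation}
where $a(r)-c_nr^{-b_1}$ is a symbol of order $-b_1-1$ and $c_n\in\mathbb C\setminus\{0\}$.

\begin{lemma}\label{reduction}
Let $\mathcal M\mu=\sup_{0<t\leq1}\sigma*|\varphi_t*\mu|$. For every finite measure $\mu$,
\[
\|T_{b_1}\mu\|_{L^1}\lesssim\|\mu\|+\|\mathcal M\mu\|_{L^1}.
\]
\end{lemma}

\begin{proof}
We have $\sum_l\frac{\xi_l}{|\xi|}\widehat{x_l\sigma}=i\partial_r\widehat\sigma$. By \eqref{bessel}, the symbol of $T_{b_1}$ is therefore
\[
\frac{1-\chi}{2c_n}\Big(\widehat\sigma-\sum_{l=1}^n\frac{\xi_l}{|\xi|}\widehat{x_l\sigma}\Big)
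+\sum_\pm e^{\pm i|\xi|}a_\pm+\chi\,(1+|\xi|^2)^{-b_1/2}e^{i|\xi|},
\]
where $a_\pm$ are symbols of order $-b_1-1$ vanishing near the origin. The part of the second term at frequency $2^j$ has a kernel of $L^1$ norm $O(2^{-j})$ \cite[Chapter IX]{St2}. The kernel of the third term has the form $\psi_1+\sqrt{-\Delta}\,\psi_2$ with Schwartz functions $\psi_1,\psi_2$, and is also integrable.

The local maximal functions of $\sigma*\mu$ and $(x_l\sigma)*\mu$ are at most $\mathcal M\mu$. Hence their norms in the local Hardy space $h^1\subset L^1$ are $\lesssim\|\mathcal M\mu\|_{L^1}$. The multipliers $(1-\chi)\xi_l/|\xi|$ map $h^1$ to $L^1$ \cite{Go}, which bounds the first term.
\end{proof}

Until the end of Section \ref{positive}, $\mu$ has a smooth, bounded and integrable density. Fix $j_0$ with $\sqrt n\,2^{-j_0}\leq1$. Let $\D=\bigcup_{j\geq j_0}\D_j$ be a translate of the dyadic lattice, where the cubes of $\D_j$ have side $2^{-j}$. For $Q=x_Q+\ell(Q)[0,1)^n\in\D$ put
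\[
Q^*=x_Q+\ell(Q)[-4,4)^n,\qquad \D(Q)=\{P\in\D:P\subset Q^*,\ \ell(P)\leq\ell(Q)\}.
\]
For $y\in Q$ we have $B(y,3\ell(Q))\subset Q^*\subset B(y,5\sqrt n\,\ell(Q))$. Also $P\subset Q$ implies $\D(P)\subset\D(Q)$.

For a cube $X$ write $\mu(X)=|\mu(X)|\lambda_X$ with $|\lambda_X|=1$. Note that $|\mu(X)|$ is the length of a vector, and not the total variation. Define the \emph{mass}, \emph{density} and \emph{defect} of $Q$ by
\begin{gather*}
m(Q)=\sum_{P\in\D(Q)}\frac{\ell(P)}{\ell(Q)}|\mu(P)|,\qquad \tau(Q)=\frac{m(Q)}{\ell(Q)},\\
D(Q)=\sum_{P\in\D(Q)}\frac{\ell(P)}{\ell(Q)}|\mu(P)|\,|\lambda_P-\lambda_{Q^*}|^2 .
\end{gather*}
If $\mu(Q)\neq0$, let $\eps(Q)=D(Q)/|\mu(Q)|$. Expanding the square gives
\begin{equation}\label{mD}
m(Q)=2|\mu(Q^*)|+\tfrac12D(Q).
\end{equation}

\begin{lemma}\label{defect}
The translate can be chosen so that $\sum_{Q\in\D}D(Q)\lesssim\|\mu\|$.
\end{lemma}

\begin{proof}
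Let $S_j=2^{jn}\int|\mu(x+[0,2^{-j})^n)|\,dx\leq\|\mu\|$. Translate the lattice by a uniformly distributed vector in $[0,2^{-j_0})^n$. Each $P\in\D_{j+i}$, $i\ge0$, lies in $Q^*$ for exactly $8^n$ cubes $Q\in\D_j$. By \eqref{mD},
\[
\E\sum_{Q\in\D_j}D(Q)=2\cdot8^n\sum_{i\geq0}2^{-i}(S_{j+i}-S_{j-3}).
\]
The sum over $j$ telescopes and is at most $2\cdot 8^n\sum_i2^{-i}(i+3)\|\mu\|$.
\end{proof}

We fix such a lattice. For a Lipschitz function $\Phi$ supported in $Q^*$, let
\[
\|\Phi\|_Q=\ell(Q)\|\Phi\|_\infty+\ell(Q)^2\|\nabla\Phi\|_\infty .
\]

\begin{lemma}\label{testing}
Let $\Phi:\R^n\to\R^d$ be Lipschitz and supported in $Q^*$.
\begin{enumerate}
\item One has $|\int\Phi\cdot d\mu|\lesssim\|\Phi\|_Q\tau(Q)$.
\item Let $\mu(Q)\neq0$, $0<\eta\leq1$ and $|\lambda|=1$. Suppose that $|\lambda-\lambda_Q|\leq\eta/(8d)$ and $|\Phi|\leq\eta^{-1}\Phi\cdot\lambda$. Then
\[
\int\Phi\cdot d\mu\geq\frac12\int\Phi\cdot\lambda\,d\rho-C\eta^{-2}\|\Phi\|_Q\,\eps(Q)\tau(Q)
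\]
for every measure $\rho\geq0$ with $\rho(P)\leq|\mu(P)|$ for all $P\in\D(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be a scalar Lipschitz function supported in $Q^*$. Put $a_P=\inf_P\phi$ if $\ell(P)=\ell(Q)$. For smaller $P\in\D(Q)$, with parent $P'$, put $a_P=\inf_P\phi-\inf_{P'}\phi$. Then
\begin{equation}\label{steps}
\phi=\sum_{P\in\D(Q)}a_P1_P,\qquad |a_P|\lesssim\|\phi\|_Q\frac{\ell(P)}{\ell(Q)^2},
\end{equation}
and all $a_P$ are nonnegative if $\phi$ is. This proves (1).

For (2), let $u_l$ be the projection of the $l$th basis vector of $\R^d$ onto $\lambda^\perp$, and let $B=d/\eta$. Then
\[
\Phi=\sum_{l,\pm}\phi_{l,\pm}(\lambda\pm Bu_l),\qquad
\phi_{l,\pm}=\frac{\Phi\cdot\lambda}{2d}\pm\frac{\Phi_l}{2B}\geq0,\qquad
\sum_{l,\pm}\phi_{l,\pm}=\Phi\cdot\lambda .
\]
Moreover,
\[
(\lambda\pm Bu_l)\cdot\lambda_P\geq1-2B|\lambda_P-\lambda|\geq\tfrac34-2B|\lambda_P-\lambda_Q|\geq\tfrac12-4B^2|\lambda_P-\lambda_Q|^2 .
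\]
Apply \eqref{steps} to each $\phi_{l,\pm}$. The term $\frac12$ contributes at least $\frac12\int\Phi\cdot\lambda\,d\rho$. For the other term, use $|\lambda_Q-\lambda_{Q^*}|^2\leq\eps(Q)$ and $D(Q)\leq\eps(Q)m(Q)$ to obtain
\[
\sum_{P\in\D(Q)}\frac{\ell(P)}{\ell(Q)}|\mu(P)|\,|\lambda_P-\lambda_Q|^2\leq4\eps(Q)m(Q).\qedhere
\]
\end{proof}

For each $R\in\D$ with $\mu(R)\neq0$, we define a probability measure $\nu_R$ on $R$ by dividing the mass of every cube among its children $P$ in proportion to $|\mu(P)|$. The triangle inequality and induction give
\begin{equation}\label{nu}
|\mu(R)|\,\nu_R(Q)\leq|\mu(Q)|\qquad\text{whenever }\ell(Q)\leq\ell(R).
\end{equation}
In particular $\nu_R$ is well defined and has a bounded density. We write $\E_R$ for integration against $\nu_R$.

Let $R\in\D_{j_R}$. For $y\in R$ and $j\geq j_R$, let $Q_j\in\D_j$ be the cube containing $y$. For $\nu_R$-almost every $y$ all $\mu(Q_j)$ are nonzero, and we put
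\[
\lambda_j=\lambda_{Q_j},\quad\tau_j=\tau(Q_j),\quad\eps_j=\eps(Q_j),\quad
\tau^*=\sup_{j\geq j_R}\tau_j,\quad\Sigma=\sum_{j\geq j_R}\eps_j .
\]
Note that $\tau_{j+1}\leq4\tau_j$, and that $\E_R\Sigma<\infty$ by \eqref{nu} and Lemma \ref{defect}.

Divide the integers $j\geq j_R$ into consecutive \emph{$\eta$-epochs}. An epoch starting at $j_1$ lasts as long as $|\lambda_j-\lambda_{j_1}|\leq\eta/(8d)$. Let $\J_\eta(y)\geq1$ be the number of epochs.

\begin{lemma}\label{epochs}
One has $\E_R\J_\eta\lesssim1+\eta^{-2}\E_R\Sigma$.
\end{lemma}

\begin{proof}
Let $S$ be the sum of $|\mu(P)|$ over the children $P$ of $Q_j$. Then
\[
S-|\mu(Q_j)|\leq\sum_P|\mu(P)|(1-\lambda_P\cdot\lambda_{Q_j^*})\leq D(Q_j).
\]
The conditional expectation of $\lambda_{j+1}$ given $Q_j$ is $\mu(Q_j)/S$, which is therefore within $\eps_j$ of $\lambda_j$. Let $v_j=\lambda_{j_1}$, where $j_1$ starts the epoch containing $j$. This vector is determined by $Q_j$, so
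\[
\E_R\sum_{j_R\leq j<N}(\lambda_j-\lambda_{j+1})\cdot v_j\leq\E_R\Sigma .
\]
On an initial part $[j_1,j_2]$ of an epoch the sum telescopes to $\frac12|\lambda_{j_2+1}-\lambda_{j_1}|^2$. This is nonnegative, and it is $\gtrsim\eta^2$ for a completed epoch. Now let $N\to\infty$.
\end{proof}

\section{The estimate for finitely many directions}\label{positive}
In this section $\mu$ is also $\A$-free. The constraint enters only through the following identity.

\begin{lemma}\label{kernel}
Let $|\lambda|=1$ and $0<\eta\leq1$. There are $K\in C^\infty(\R^n\setminus\{0\};\R^d)$, homogeneous of degree $-1$, and $h\in C_c^\infty(B(0,2);\R^d)$ such that
\begin{enumerate}
\item $|K|\leq\eta^{-1}K\cdot\lambda$, and $K(e)\cdot\lambda\geq\Omega(e,\lambda)-2\eta$ for $e\in\Sph$;
\item $\|K\|_{C^1(\Sph)}+\|h\|_{C^1}\lesssim\eta^{-C}$;
\item for all $y$ and $j$,
\[
\int(\chi_jK)(x-y)\cdot d\mu(x)=\int2^jh(2^j(x-y))\cdot d\mu(x).
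\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
\[
q(\theta)=\psi(|A(\theta)\lambda|^2/\eta)\,A(\theta)\lambda,\qquad
K(z)=\frac1{|z|}\fint_{\Sph\cap z^\perp}A(\theta)^Tq(\theta)\,d\theta .
\]
We have $A^Tq\cdot\lambda=\psi\,|A\lambda|^2\geq\max\{\eta|A^Tq|,\ |A\lambda|^2-2\eta\}$, which gives (1).

Next let
\[
G(z)=\int_{\theta\cdot z>0}(\theta\cdot z)^{k-1}q(\theta)\,d\sigma(\theta).
\]
Rotating $z$ amounts to rotating the argument of $q$. Hence $G$, like $K$, is smooth away from the origin, and its derivatives of any fixed order on $\{1\leq|z|\leq2\}$ are $O(\eta^{-C})$. In the sense of distributions on $\R^n$,
\[
A(\nabla)^TG=(k-1)!\int\delta(\theta\cdot z)A(\theta)^Tq(\theta)\,d\sigma(\theta)=c_{n,k}K .
\]
The function $h=\chi K-c_{n,k}^{-1}A(\nabla)^T(\chi G)$ vanishes on $B(0,1)$ and satisfies (2). Since $\mu$ is smooth and $\A$-free, it annihilates all translates and dilates of $A(\nabla)^T(\chi G)$. This is (3).
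\end{proof}

For cocanceling $\A$, define $\eta_0>0$ by $3\eta_0=\min_{|\lambda|=1}\int|A(\theta)\lambda|^2d\sigma$. The next proposition is the almost monotonicity of the density.

\begin{proposition}\label{density}
Let $\A$ be cocanceling and $\mu(R)\neq0$. For $\nu_R$-almost every $y$,
\[
\tau^*\leq\tau(R)\exp\big(C(\J_{\eta_0}+\Sigma)\big).
\]
\end{proposition}

\begin{proof}
Consider an $\eta_0$-epoch starting at $j_1$, and let $i$ belong to it. Apply Lemma \ref{kernel} with $\lambda=\lambda_{j_1}$ and $\eta=\eta_0$. Note that $\int K\cdot\lambda\,d\sigma\geq\eta_0$. Set
\begin{align*}
\Phi_j&=\big[((\chi_j-\chi_{j+1})K)*\varphi_{2^{-i}}\big](\cdot-y)\qquad(j_1\leq j<i),\\
\Phi_i&=\big[(\chi_iK)*\varphi_{2^{-i}}\big](\cdot-y).
\end{align*}
Each $\Phi_j$ is supported in $Q_j^*$, has $\|\Phi_j\|_{Q_j}\lesssim1$, and satisfies $|\Phi_j|\leq\eta_0^{-1}\Phi_j\cdot\lambda$. By Lemma \ref{kernel}(3) and Lemma \ref{testing}(1),
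\[
\sum_{j=j_1}^i\int\Phi_j\cdot d\mu\lesssim\tau_{j_1}.
\]
Fix an integer $p$ with $5\sqrt n\,2^{-p}\leq1/4$. Then $\Phi_i\cdot\lambda\gtrsim2^i$ on $B(y,2^{-i-2})\supset Q_{i+p}^*$. We apply Lemma \ref{testing}(2) with the zero measure for $j<i$, and with $\rho=\sum_{P\in\D_i}|\mu(P)|\nu_P$ for $j=i$. The latter is allowed by \eqref{nu}. We obtain
\begin{equation}\label{flux}
2^i\rho(Q_{i+p}^*)\lesssim\tau_{j_1}+\sum_{j=j_1}^i\eps_j\tau_j .
\end{equation}
For a cube $Q$ of side at most $2^{-i}$,
\[
m(Q)-2\rho(Q^*)=\sum_{P\in\D(Q)}\frac{\ell(P)}{\ell(Q)}\big(|\mu(P)|-\rho(P)\big)
\]
is a sum of nonnegative terms. Since $\rho(Q_i^*)\geq|\mu(Q_i^*)|$, it follows from \eqref{mD} that
\[
m(Q_{i+p})-2\rho(Q_{i+p}^*)\leq2^p\big(m(Q_i)-2\rho(Q_i^*)\big)\leq2^{p-1}D(Q_i)\leq2^{p-1}\eps_im(Q_i).
\]
Thus $\tau_{i+p}$ is also bounded by a constant times the right side of \eqref{flux}. Using $\tau_{j+1}\leq4\tau_j$ for the first $p$ indices, we conclude that
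\[
\tau_l\leq C\tau_{j_1}+C\sum_{j_1\leq j<l}\eps_j\tau_j
\]
for every $l$ in the epoch and for the first index after it. The discrete Gronwall inequality gives $\tau_l\leq C\tau_{j_1}\exp(C\sum_{j_1\leq j<l}\eps_j)$. Multiplying over the epochs finishes the proof.
\end{proof}

Now suppose that $E_\A$ is finite. Then $\A$ is cocanceling, since otherwise $E_\A=\Sph$. Fix a nonempty finite set $E$ with $E_\A\subset E\subset\Sph$. The {\L}ojasiewicz inequality \cite[Section 2.6]{BCR}, applied to the polynomial $\Omega$, gives $c\in(0,1]$ and $L\geq1$ such that
\begin{equation}\label{loj}
\Omega(e,\lambda)\geq3c\dist(e,E)^L .
\end{equation}
For $0<\alpha<1$ put $\eta(\alpha)=c\alpha^L$ and $\Gamma_\alpha=\{z\neq0:\dist(z/|z|,E)\geq\alpha\}$.

\begin{proposition}\label{conical}
Let $\mu(R)\neq0$. For $\nu_R$-almost every $y$,
\[
|\mu(R)|\int_{y+\Gamma_\alpha}\frac{d\nu_R(x)}{|x-y|}\lesssim\alpha^{-C}\tau^*\,(\J_{\eta(\alpha)}+\Sigma).
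\]
\end{proposition}

\begin{proof}
Let $\eta=\eta(\alpha)$ and $\rho=|\mu(R)|\nu_R$. Let $[j_1,j_2]$ be a finite initial part of an $\eta$-epoch, and apply Lemma \ref{kernel} with $\lambda=\lambda_{j_1}$. By \eqref{loj}, $K(z)\cdot\lambda\geq\eta/|z|$ on $\Gamma_\alpha$.

The functions $\Phi_j=((\chi_j-\chi_{j+1})K)(\cdot-y)$ satisfy $\|\Phi_j\|_{Q_j}\lesssim\eta^{-C}$. Their sum telescopes, so Lemma \ref{kernel}(3) and Lemma \ref{testing}(1) give
\[
\sum_{j=j_1}^{j_2}\int\Phi_j\cdot d\mu\lesssim\eta^{-C}(\tau_{j_1}+\tau_{j_2+1}).
\]
Lemma \ref{testing}(2) now yields
\[
\int_{y+\Gamma_\alpha}\frac{(\chi_{j_1}-\chi_{j_2+1})(x-y)}{|x-y|}\,d\rho(x)\lesssim\eta^{-C}\tau^*\Big(1+\sum_{j=j_1}^{j_2}\eps_j\Big).
\]
Sum over the epochs, letting $j_2\to\infty$ in the last one. This controls the region $|x-y|\leq\ell(R)$. The rest contributes at most $|\mu(R)|/\ell(R)\leq\tau^*$.
\end{proof}

For $P,Q\in\D_j$ let $\langle P,Q\rangle=(1+2^j|x_P-x_Q|)^{n+1}$. Call $R\in\D_j$ \emph{dominant} if $\mu(R)\neq0$ and $|\mu(P)|\leq\langle P,R\rangle|\mu(R)|$ for all $P\in\D_j$. For such a cube, \eqref{mD} gives $m(R)\lesssim(1+\eps(R))|\mu(R)|$. Proposition \ref{density} then becomes
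\begin{equation}\label{dominant}
\frac{\ell(R)\,\tau^*}{|\mu(R)|}\leq\exp\big(C(\J_{\eta_0}+\Sigma)\big).
\end{equation}
Let $w_j(x)=2^{jn}(1+2^j|x|)^{-n-1}$.

\begin{proposition}\label{piece}
If $E_\A$ is finite and $R$ is dominant, then
\[
\int\sup_{j\geq j_R}w_j*\sigma*\nu_R\,dx\lesssim1+\E_R\Sigma .
\]
\end{proposition}

\begin{proof}
Write $\ell=\ell(R)$ and $g=\sigma*\nu_R$. The support of $g$ meets $O(\ell^{1-n})$ cubes $P\in\D_{j_R}$. Outside $3P$, the function $\sup_{j\ge j_R}w_j*(g1_P)$ has integral $\lesssim\int_Pg$. On $3P$, the $L\log L$ bound for the Hardy--Littlewood maximal function shows that its integral is $\lesssim|P|/\ell+\int_Pg\log(2+\ell g)$. Summing over $P$,
\begin{equation}\label{entropy}
\int\sup_{j\geq j_R}w_j*g\lesssim\int g\log(2+\ell g)=\E_R\int\log\big(2+\ell g(y+\theta)\big)\,d\sigma(\theta).
\end{equation}

For $i\geq1$ let $\alpha=2^{-i}$ and
\[
\Theta_i=\{\theta\in\Sph:2\alpha\leq\min_{e\in E}|\theta\cdot e|<4\alpha\}.
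\]
These sets cover almost all of $\Sph$, and $\sigma(\Theta_i)\lesssim\alpha$ because $E$ is finite.

On $\{|z|\leq1\}$ the measure $(1_{\Theta_i}\sigma)*\sigma\leq\sigma*\sigma$ has density $\lesssim1/|z|$. It is carried by the points $z$ with $\theta\cdot z=|z|^2/2$ for some $\theta\in\Theta_i$. If such a point has $0<|z|\leq\alpha$, it belongs to $\Gamma_\alpha$. Since $\operatorname{diam}R\leq1$, Proposition \ref{conical} and \eqref{dominant} give
\[
\ell\int_{\Theta_i}g(y+\theta)\,d\sigma
\lesssim\frac\ell\alpha+\ell\int_{y+\Gamma_\alpha}\frac{d\nu_R(x)}{|x-y|}
\lesssim\alpha^{-C}(\J_{\eta(\alpha)}+\Sigma)\,e^{C(\J_{\eta_0}+\Sigma)} .
\]
By Jensen's inequality, and because $s\log(2+a/s)$ increases with $s$,
\[
\int_{\Theta_i}\log\big(2+\ell g(y+\theta)\big)\,d\sigma\lesssim2^{-i}\big(i+\log(\J_{\eta(\alpha)}+\Sigma)+\J_{\eta_0}+\Sigma\big).
\]
By Jensen's inequality again and Lemma \ref{epochs}, the expectation of the right side is $\lesssim2^{-i}(i+\E_R\Sigma)$. Summing over $i$ and using \eqref{entropy} proves the proposition.
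\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemma \ref{reduction} it suffices to prove $\|\mathcal M\mu\|_{L^1}\lesssim\|\mu\|$. Mollification and Fatou's lemma reduce this to the smooth measures considered above. The scales $t>2^{-j_0}$ contribute $O(\|\mu\|)$. If $2^{-j-1}<t\leq2^{-j}$ and $x\in Q\in\D_j$, then Lemma \ref{testing}(1) and \eqref{mD} give
\begin{equation}\label{pointwise}
|\varphi_t*\mu(x)|\lesssim\frac{|\mu(Q^*)|}{|Q|}+\frac{D(Q)}{|Q|}.
\end{equation}
By Lemma \ref{defect}, the second terms, summed over all $j$, contribute $O(\|\mu\|)$ to $\|\mathcal M\mu\|_{L^1}$.

To treat the first terms, we define numbers $c_Q\geq0$ by induction on the generation, and put $V(Q)=\sum_{R\supseteq Q}c_R\nu_R(Q)$. If $Q$ is not dominant, take $c_Q=0$. If it is, choose $c_Q$ so that $V(Q)=|\mu(Q)|$. This is possible, and $V(Q)\leq|\mu(Q)|$ for all $Q$. Indeed, if this inequality holds for the parent $Q'$ of $Q$, then
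\[
\sum_{R\supsetneq Q}c_R\nu_R(Q)=V(Q')\nu_{Q'}(Q)\leq|\mu(Q)|
\]
by \eqref{nu}, the left side being zero if $\mu(Q')=0$. Consequently
\begin{equation}\label{packing}
\sum_Rc_R=\lim_{j\to\infty}\sum_{Q\in\D_j}V(Q)\leq\|\mu\|,\qquad
\sum_Rc_R\,\E_R\Sigma=\sum_Q\eps(Q)V(Q)\lesssim\|\mu\|,
\end{equation}
where the last step uses Lemma \ref{defect}.

Given $P\in\D_j$ with $\mu(P)\neq0$, choose $P'\in\D_j$ to maximize $|\mu(P')|/\langle P,P'\rangle$. Since $\langle P,P''\rangle\leq\langle P,P'\rangle\langle P',P''\rangle$ for all $P''$, the cube $P'$ is dominant. Hence $|\mu(P)|\leq V(P')/\langle P,P'\rangle$. For $x\in Q\in\D_j$ this implies
\[
\frac{|\mu(Q^*)|}{|Q|}\lesssim\sum_{R:\,j_R\leq j}c_R\,w_j*\nu_R(x).
\]
Therefore
\begin{equation}\label{assembly}
\|\mathcal M\mu\|_{L^1}\lesssim\|\mu\|+\sum_Rc_R\int\sup_{j\geq j_R}w_j*\sigma*\nu_R\,dx .
\end{equation}
Proposition \ref{piece} and \eqref{packing} complete the proof.
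\end{proof}

\begin{proof}[Proof of Theorem \ref{loglog}]
Let $N=j_0+\lceil\log_2\Lambda\rceil$. The function $\varphi_t*\varphi_{1/\Lambda}$ is a bump function at scale $\max(t,1/\Lambda)$. The preceding argument therefore gives \eqref{assembly} for $\mathcal M(\varphi_{1/\Lambda}*\mu)$, with only the indices $j_R\leq j\leq N$ on the right.

For these indices, $w_j*\nu_R$ is comparable to $w_j*\nu$, where $\nu$ is obtained by averaging $\nu_R$ over the cubes of $\D_N$. Splitting into dyadic annuli and using \eqref{nu}, we find for $y\in R$ that
\[
\int(\sigma*\nu)(y+\theta)\,d\sigma(\theta)\lesssim\int\frac{d\nu(x)}{|x-y|}\lesssim\frac1{|\mu(R)|}\sum_{j=j_R}^N\tau_j .
\]
The last sum has the same distribution under $\nu$ as under $\nu_R$. Now apply \eqref{entropy} to $\nu$, followed by Jensen's inequality, \eqref{dominant} and Lemma \ref{epochs}. This gives
\[
\int\sup_{j_R\leq j\leq N}w_j*\sigma*\nu_R\,dx\lesssim\log N+\E_R\Sigma
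\]
for dominant $R$, and \eqref{packing} finishes the proof.
\end{proof}

\section{The counterexample for infinitely many directions}\label{negative}
Let $\pi_\theta\mu$ be the image of $\mu$ under $x\mapsto x\cdot\theta$. For a measure $v$ on the line and a measure $\mu$ on $\R^n$ define
\[
\|v\|_*=\sup\Big\{\int\phi\cdot dv:\ \phi\in C_c(\R;\R^d),\ \|\phi\|_{BMO}\leq1\Big\},\qquad
\mathcal N(\mu)=\int\|\pi_\theta\mu\|_*\,d\sigma(\theta).
\]
The quantity $\|\cdot\|_*$ is lower semicontinuous under vague convergence. We first pass to the radiation field of the wave.

\begin{lemma}\label{radiation}
Suppose that $T_{b_1}f\in L^1$ for every $\A$-free $f\in L^1(\R^n;\R^d)$. Then there is $C_0$ such that $\mathcal N(\mu)\leq C_0\|\mu\|$ for all $\A$-free $\mu\in M_b(\R^n;\R^d)$.
\end{lemma}

\begin{proof}
By the closed graph theorem and dilation, $\|T^t_{b_1}f\|_{L^1}\leq C\|f\|_{L^1}$ for such $f$, uniformly in $t$. Let $\psi=\zeta_\delta-\zeta_{1/\delta}$, where $\zeta_\delta=\delta^{-n}\zeta(\cdot/\delta)$, and let $f=\psi*\mu$. Regarding radial functions as functions of the radius,
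\[
T^t_{b_1}\psi(x)=c\int_0^\infty(1+t^2r^2)^{-b_1/2}e^{itr}\,\widehat\sigma(r|x|)\,\widehat\psi(r)\,r^{n-1}dr .
\]
For fixed $\delta$, the functions $t^{n-1}T^t_{b_1}\psi$ are uniformly bounded as $t\to\infty$. This follows from \eqref{bessel} for $|x|\geq t/2$ and from integration by parts for $|x|<t/2$. Moreover $|z-t\theta|=t-\theta\cdot z+o(1)$, so \eqref{bessel} and the Riemann--Lebesgue lemma give
\[
t^{n-1}T^t_{b_1}\psi(z-t\theta)\to c\,\overline{c_n}\int_0^\infty e^{ir\theta\cdot z}\widehat\psi(r)\,dr .
\]
By dominated convergence, $t^{n-1}T^t_{b_1}f((s-t)\theta)$ tends to a fixed nonzero multiple of $(I+iH)\pi_\theta f(s)$, where $H$ is the Hilbert transform. As $f$ is real, Fatou's lemma in polar coordinates gives
\[
\int\big(\|\pi_\theta f\|_{L^1}+\|H\pi_\theta f\|_{L^1}\big)\,d\sigma(\theta)\leq C\|f\|_{L^1}\leq C\|\mu\|,
\]
with $C$ independent of $\delta$. By $\mathcal H^1$--$BMO$ duality, $\mathcal N(f)\leq C\|\mu\|$. Finally $\pi_\theta f\to\pi_\theta\mu$ vaguely as $\delta\to0$, and Fatou's lemma applies again.
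\end{proof}

From now on $\A$ has constant rank and $E_\A$ is infinite. The algebraic set $Z$ is a finite union of connected analytic manifolds \cite[Section 2.9]{BCR}, and $e$ is nonconstant on one of them. We may thus fix a smooth arc
\[
(e(s),\lambda(s))\in Z,\qquad e'(s)\neq0,\qquad s\in[-2,2].
\]
Constants may depend on this arc. Since $A(\xi)\lambda(s)$ vanishes on $e(s)^\perp$,
\[
A(\xi)\lambda(s)=(\xi\cdot e(s))B_s(\xi),
\]
where $B_s$ is a homogeneous polynomial of degree $k-1$ depending smoothly on $s$.

The \emph{needle} with starting point $x$, length $\ell$ and parameter $s$ is the measure of mass one
\[
\mathsf n(x,\ell,s)=\frac{\lambda(s)}{\ell}\int_0^\ell\delta_{x+te(s)}\,dt .
\]
It satisfies
\begin{equation}\label{ends}
\A\,\mathsf n(x,\ell,s)=\ell^{-1}B_s(\nabla)(\delta_x-\delta_{x+\ell e(s)}).
\end{equation}
To \emph{bend it by $a$} is to replace it by the average $S_a$ of its first and second halves,
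\[
\mathsf n\big(x,\tfrac\ell2,s+a\big)\qquad\text{and}\qquad\mathsf n\big(x+\tfrac\ell2e(s+a),\tfrac\ell2,s-a\big).
\]
Thus $S_0$ is the original needle. A random bend of mean zero is nearly compatible with the constraint.

\begin{lemma}\label{bend}
Let $|s|\leq3/2$, and let $a$ be a random variable with finitely many values, $|a|\leq1/2$ and $\E a=0$. There is an $\A$-free $F\in M_b(\R^n;\R^d)$ such that $\widehat F=0$ on $B(0,1/\ell)$ and
\[
\|F-(\E S_a-S_0)\|\lesssim\E|a|^{3/2}.
\]
\end{lemma}

\begin{proof}
By translation and dilation, take $x=0$ and $\ell=1$. Let $X=\E S_a-S_0$. Since the rank is constant, the Moore--Penrose inverse $A^\dagger(\xi)$ is smooth and homogeneous of degree $-k$ on $\R^n\setminus\{0\}$. Define
\[
F=X-\zeta*X-Y,\qquad\widehat Y=(1-\chi)A^\dagger A\,\widehat X .
\]
Then $F$ is real and $\A$-free, and $\widehat F=0$ on $B(0,1)$. The map $a\mapsto\zeta*S_a\in L^1$ is $C^2$ and $\E a=0$, so $\|\zeta*X\|_{L^1}\lesssim\E a^2$.

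It remains to estimate $Y$. Put $z=\frac12(e(s+a)+e(s-a))=e(s)+O(a^2)$. Writing $B_s$ for $B_s(\nabla)$, we get from \eqref{ends}
\begin{align*}
\A(S_a-S_0)={}&(B_{s+a}-B_s)\delta_0+(B_{s-a}-B_{s+a})\delta_{e(s+a)/2}\\
&+(B_s-B_{s-a})\delta_z+B_s(\delta_{e(s)}-\delta_z).
\end{align*}
Subtract $a\,\partial_sB_s\,(\delta_0-2\delta_{e(s)/2}+\delta_{e(s)})$, whose expectation is zero. What remains is a bounded number of terms of the following forms, with $|\beta|=k-1$:
\[
O(a^2)\,\partial^\beta\delta_v,\qquad
O(a)\,\partial^\beta(\delta_v-\delta_{v+O(a)}),\qquad
O(1)\,\partial^\beta(\delta_v-\delta_{v+O(a^2)}).
\]
Let $G_\beta$ be the kernel of the symbol $(1-\chi)\xi^\beta A^\dagger$, which has order $-1$. Its part at frequency $2^j$ has $L^1$ norm $O(2^{-j})$, and the gradient of this part has $L^1$ norm $O(1)$. Hence $G_\beta\in L^1$ and $\|G_\beta(\cdot-v)-G_\beta\|_{L^1}\lesssim|v|^{3/4}$. It follows that $\|Y\|_{L^1}\lesssim\E(a^2+|a|^{7/4}+|a|^{3/2})$.
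\end{proof}

We now arrange such bends into a Venetian blind.

\begin{lemma}\label{blind}
Let $\gamma>0$ be smaller than a constant depending on the arc, and let $\mathsf n$ be a needle with parameter $|s|\leq1$. For every large integer $N$ there are a random needle $\mathsf n'$ with finitely many values, an $\A$-free measure $F_N$ and a set $\Theta_N\subset\Sph$ such that
\begin{enumerate}
\item the parameter $s'$ of $\mathsf n'$ satisfies $\E s'=s$ and $|s'-s|\leq3\gamma$;
\item $\|F_N-(\E\mathsf n'-\mathsf n)\|\lesssim\gamma^{3/2}$;
\item $\int_{\Theta_N}\|\pi_\theta F_N\|_*\,d\sigma(\theta)\gtrsim\gamma$;
\item as $N\to\infty$, $\sigma(\Theta_N)\to0$ and $\pi_\theta F_N\to0$ vaguely for every $\theta$.
\end{enumerate}
The implicit constants do not depend on $\gamma$, $\mathsf n$ or $N$.
\end{lemma}

\begin{proof}
The statement is invariant under dilation, so let $\mathsf n$ have length one. Put
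\[
\delta=2^{-N}\gamma,\qquad J=\lfloor2^N/(100N)\rfloor .
\]

\emph{Step 1: construction.} Cut $\mathsf n$ into $N$ equal needles and choose one uniformly at random. Then play the following game, with initial stake $u=\delta$.

At each move, bend the current needle by $a$, where $a=u$ with probability $\gamma/(\gamma+u)$ and $a=-\gamma$ otherwise. Thus $\E a=0$ and $\E|a|\leq2u$. Keep one of the two halves, chosen by a fair coin, and continue as follows.
\begin{itemize}
\item If $a=-\gamma$, stop with failure.
\item If $a=u$ and the first half is kept, a \emph{round} is completed. Reset the stake to $\delta$.
\item If $a=u$ and the second half is kept, double the stake. If it has reached $\gamma$, stop with failure.
\end{itemize}
Stop with success after $J$ completed rounds. Let $\mathsf n'$ be the final needle.

A completed round changes the parameter by $2^i\delta-(2^i-1)\delta=\delta$ for some $i$. The parameter is a martingale and stays within $3\gamma$ of $s$. This proves (1).

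In each round, the stake $2^i\delta$, $0\leq i<N$, is played with probability at most $2^{-i}$. The sum of all stakes therefore satisfies $\E\sum u\leq JN\delta\leq\gamma/100$. Consequently
\begin{equation}\label{failure}
\mathbb P(\text{failure})\leq\gamma^{-1}\E\sum u+J2^{-N}\leq\tfrac1{50}.
\end{equation}

Apply Lemma \ref{bend} at each position of the game. Let $F_N$ be the sum of the resulting measures, weighted by the probabilities of reaching these positions. The weighted differences $\E S_a-S_0$ add up to $\E\mathsf n'-\mathsf n$. The total error is $\lesssim\gamma^{1/2}\E\sum u\lesssim\gamma^{3/2}$, which proves (2). The measures $F_N$ are bounded and $\widehat{F_N}=0$ on $B(0,N)$, so their projections tend to zero vaguely.

\emph{Step 2: concentration.} Let $\Delta=J\delta$, which is comparable to $\gamma/N$, and set
\[
\Theta_N=\Big\{\theta:\ \theta\cdot e'(s)\geq\tfrac12|e'(s)|,\quad
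\tfrac18\Delta|e'(s)|\leq-\theta\cdot e(s)\leq\tfrac14\Delta|e'(s)|\Big\}.
\]
Since $e'(s)\perp e(s)$, the measure $\sigma(\Theta_N)$ is comparable to $\Delta$. This completes the proof of (4).

Fix $\theta\in\Theta_N$. For large $N$ we have $\theta\cdot e(s)<0<\theta\cdot e(s+\Delta)$. Hence $|\theta\cdot e(s+i\delta)|\lesssim\delta$ for some $0\leq i\leq J$.

Consider the needles that can occur at the moment when exactly $i$ rounds have been completed. All have parameter $s+i\delta$. Each is determined by the initial piece and a sequence of coin tosses, and none of these sequences extends another. Their lengths therefore add up to at most one.

Take one of them, with starting point $x'$ and length $\ell'$. In a successful continuation, the $r$th further move produces halves of length $2^{-r}\ell'$. Their parameters differ from $s+i\delta$ by at most $(r+2^{\min(r,N)})\delta$. At each move the starting point either stays fixed or advances by the first half. Every point $x$ of the final needle thus satisfies
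\[
|\theta\cdot(x-x')|\lesssim\sum_{r\geq0}2^{-r}\ell'\big(r+2^{\min(r,N)}\big)\delta\lesssim N\delta\ell' .
\]
So the projections of all successful needles lie in a finite union $U$ of closed intervals with $|U|\lesssim N\delta$.

\emph{Step 3: a test function.} Choose $g\in C_c(\R)$ with $1_U\leq g\leq1$ and $\int g\lesssim N\delta$. Let $Mg$ be its Hardy--Littlewood maximal function, and put
\[
\phi=\big(1+\tfrac2N\log_2Mg\big)_+ .
\]
Then $\phi\in C_c(\R)$, $0\leq\phi\leq1$, and $\phi=1$ on $U$. By \cite{CR}, $\|\log Mg\|_{BMO}\lesssim1$, so $\|\phi\|_{BMO}\lesssim1/N$. The weak type inequality gives $|\{\phi>0\}|\lesssim2^{N/2}N\delta$.

The density of $\pi_\theta\mathsf n$ is $O(1/\Delta)$. Also $\lambda(s)\cdot\lambda(s')\geq1/2$ for small $\gamma$, whether or not the game succeeds. By (2) and \eqref{failure},
\[
\int\phi\,\lambda(s)\cdot d\pi_\theta F_N\geq\frac12\cdot\frac{49}{50}-CN^22^{-N/2}-C\gamma^{3/2}\geq\frac14 .
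\]
Thus $\|\pi_\theta F_N\|_*\gtrsim N$ on $\Theta_N$. Since $N\sigma(\Theta_N)\gtrsim\gamma$, this proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose the assertion is false, so that Lemma \ref{radiation} applies.

We first show that the gains in Lemma \ref{blind} add up. Let $F$ be any finite $\A$-free measure, so that $\mathcal N(F)<\infty$, and let $w>0$. With $F_N$ and $\Theta_N$ as in that lemma,
\[
\mathcal N(F+wF_N)\geq\int_{\Sph\setminus\Theta_N}\|\pi_\theta(F+wF_N)\|_*\,d\sigma
+\int_{\Theta_N}\big(w\|\pi_\theta F_N\|_*-\|\pi_\theta F\|_*\big)\,d\sigma .
\]
Pass to a subsequence with $\sum\sigma(\Theta_N)<\infty$. By (4), lower semicontinuity and Fatou's lemma, the lower limit of the first integral is at least $\mathcal N(F)$. Also $\int_{\Theta_N}\|\pi_\theta F\|_*d\sigma\to0$. By (3) we can therefore choose $N$ so that
\begin{equation}\label{gain}
\mathcal N(F+wF_N)\geq\mathcal N(F)+cw\gamma .
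\end{equation}

We now construct finite convex combinations $\mathsf m_r$ of needles and $\A$-free measures $F^{(r)}$. Start with $\mathsf m_0=\mathsf n(0,1,0)$ and $F^{(0)}=0$. To pass from $r$ to $r+1$, treat one after another the terms $w\mathsf n$ of $\mathsf m_r$ whose parameter lies in $[-1,1]$. Replace each by $w\E\mathsf n'$ and add $wF_N$ to the current $\A$-free measure, choosing $N$ so that \eqref{gain} holds. Leave the other terms unchanged.

By (1), the mean square of the parameters in $\mathsf m_r$ is at most $9r\gamma^2$. If $r\leq\gamma^{-3/2}$ and $\gamma$ is small, the terms that are treated thus have total weight at least $1/2$. For $r=\lfloor\gamma^{-3/2}\rfloor$ we obtain from \eqref{gain} and (2)
\[
\mathcal N(F^{(r)})\geq\tfrac12cr\gamma\gtrsim\gamma^{-1/2},\qquad
\|F^{(r)}\|\leq\|\mathsf m_r-\mathsf m_0\|+Cr\gamma^{3/2}\lesssim1 .
\]
For small $\gamma$ this contradicts Lemma \ref{radiation}.
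\end{proof}

\end{document}
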